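\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{prob}{Problem}

\begin{document}

\title{\bf Degree majorization and a unified method for degree sequence problems on long paths and cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{125mm}
\small\noindent{\bf Abstract:}
Chv\'atal determined the maximal degree sequences of non-Hamiltonian graphs. We treat the same problem for paths and cycles that need not be spanning. Let $t\geq 100$. We prove the following three results, in which the number of vertices is arbitrary.\\
(i) A $2$-connected graph of circumference at most $2t+1$ satisfies
$\sum_{d(v)>2t}(d(v)-t-1)\leq t\,|\{v:d(v)\leq t\}|$.\\
(ii) A graph with no path of order $2t+1$ satisfies
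$\sum_{d(v)\geq 2t}(d(v)-t)\leq (t-1)|\{v:d(v)<t\}|$.\\
(iii) Apart from at most $t$ terms, the degree sequence of an $n$-vertex graph with no path of order $2t+1$ is majorized by a disjoint union of cliques and complete split graphs that has at most $n+2t$ vertices and no path of order $2t+2$.

The inequalities in (i) and (ii) are sharp. They determine the length of the longest path forced by any degree distribution to within $2$, once this length is at least $200$. They also give a Tur\'an-type bound on $\sum_v\varphi(d(v))$ for every nondecreasing function $\varphi$, whereas the method of feasible parameters of Ai, Lei, Ning and Shi needs $\varphi$ to be convex. We also prove versions of (iii) for cycles, in arbitrary graphs and in $2$-connected graphs.
\end{minipage}
\end{center}

\section{Introduction}\label{S1}
This paper asks which degree sequences are possible for a graph with no long path or no long cycle. Three lines of research bear on this question, and we review them first.

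\subsection{Tur\'an-type theorems and feasible parameters}
Erd\H{o}s and Gallai \cite{EG} bounded the number of edges in a graph with no long path or cycle, and Kopylov \cite{K} sharpened their bounds for connected and $2$-connected graphs. His extremal graphs have the form
\[
W_{n,k,s}=K_s\vee\big((n-k+s)K_1\cup K_{k-2s}\big).
\]
Ai, Lei, Ning and Shi showed that these graphs are extremal for many parameters at once. They call a parameter \emph{feasible} if it increases when an edge is added and does not decrease under the Kelmans operation.

\begin{thm}[Ai, Lei, Ning and Shi \cite{ALNS}]\label{ALNS}
Let $n\geq k\geq5$. If $G$ maximizes a feasible parameter among the $2$-connected $n$-vertex graphs of circumference less than $k$, then $G=W_{n,k,s}$ for some $2\leq s\leq\lfloor\frac{k-1}{2}\rfloor$.
\end{thm}

They proved similar theorems for paths and matchings, and applied them to the degree power problem of Caro and Yuster \cite{CY}; see \cite{LNW} for a later development. The parameter $\sum_v\varphi(d(v))$ is feasible when $\varphi$ is convex and strictly increasing. Convexity matters because the Kelmans operation raises one degree and lowers another. For this reason the method does not cover the number of vertices of degree at least $d$.

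\subsection{Vertices of large degree}
That parameter has a literature of its own. Woodall \cite{W} conjectured that a $2$-connected $n$-vertex graph with at least $n/2+k$ vertices of degree at least $k$ has circumference at least $2k$. Li and Ning \cite{LN} proved this, and He, Li and Yang \cite{HLY} recently proved the stronger conjecture of H\"aggkvist and Jackson. Bazgan, Li and Wo\'zniak \cite{BLW} proved that $n/2$ vertices of degree at least $k$ force a path of length $k$.

More generally, Erd\H{o}s, Faudree, Schelp and Simonovits \cite{EFSS} asked how many vertices of degree at least $d$ force a path or cycle of a given length. Li, Ma and Ning \cite{LMN} answered this for paths; for cycles see \cite{W,GTH}. Each of these results counts the vertices above a single degree threshold.

\subsection{Degree majorization}
A majorization theorem controls all thresholds at once. Erd\H{o}s \cite{E} showed that the degree sequence of a $K_{r+1}$-free graph is majorized by a complete $r$-partite graph. Pikhurko and Taraz \cite{PT} obtained an approximate version for every non-bipartite forbidden graph. For spanning cycles there is the following classical result.

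\begin{thm}[Chv\'atal \cite{Ch}]\label{Chv}
The degree sequence of a non-Hamiltonian graph on $n\geq3$ vertices is majorized by $W_{n,n,s}$ for some $1\leq s<n/2$.
\end{thm}

Theorem \ref{Chv} is the model for the theory of best monotone degree conditions \cite{Sur}. We know of no counterpart for a forbidden length that is independent of $n$. This leads to two problems.

\begin{prob}\label{P1}
Which degree sequences force a path of order $k$?
\end{prob}

\begin{prob}\label{P2}
Which degree sequences force a cycle of length at least $k$, in an arbitrary graph or in a $2$-connected graph?
\end{prob}

For large $k$, we solve Problem \ref{P1} up to an error of $2$ in the length and $O(k)$ terms of the sequence. We solve Problem \ref{P2} up to an absolute constant in the length and $O(k+n/k)$ terms.

\subsection{Terminology and notation}
Graphs are finite and simple. We write $|G|$ for the order of $G$, $c(G)$ for its circumference, and $P_k$ for the path of order $k$. Disjoint union and join are denoted by $\cup$ and $\vee$. Put $S_{n,t}=K_t\vee(n-t)K_1$, and let $S^+_{n,t}$ be $S_{n,t}$ with one more edge. We often identify a subgraph with its vertex set. The number of neighbors of $v$ in $X$ is $d_X(v)$, the number of edges inside $X$ is $e(X)$, and the number between $X$ and $Y$ is $e(X,Y)$. The set of neighbors of $X$ outside $X$ is $N(X)$. A \emph{block} is a maximal $2$-connected subgraph or a bridge.

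A graph $F$ \emph{majorizes} a sequence $(d_1,\dots,d_n)$ if it has distinct vertices $v_1,\dots,v_n$ with $d_F(v_i)\geq d_i$ for all $i$.

\subsection{Outline}
Section \ref{S2} states the main results. Section \ref{S3} shows how a linear inequality on degrees gives a majorizing graph, and Section \ref{S4} derives the applications. The inequalities are proved in Section \ref{S5}. We end with some remarks.

\section{Our contributions}\label{S2}
All our results concern one nondecreasing, non-convex function of the degree.

\begin{definition}
For a fixed positive integer $t$, let
\[
\psi(d)=\begin{cases}-t,& 0\leq d\leq t,\\ 0,& t<d\leq 2t,\\ d-t-1,& d>2t,\end{cases}
\qquad\text{and}\qquad \Psi(G)=\sum_{v\in V(G)}\psi(d_G(v)).
\]
\end{definition}

We shall often use the bounds
\begin{equation}\label{psi}
d-2t\leq\psi(d)\leq d-t,\qquad\text{and}\qquad \psi(d)\leq d-t-1\ \text{ for } d\geq1.
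\end{equation}

\begin{thm}\label{Main1}
Let $t\geq100$ and let $G$ be a $2$-connected graph with $c(G)\leq 2t+1$. Then $\Psi(G)\leq0$, that is,
\[
\sum_{v:\,d(v)>2t}(d(v)-t-1)\leq t\,|\{v:d(v)\leq t\}|.
\]
\end{thm}

Equality holds for Kopylov's graph $W_{n,2t+2,t}=S^+_{n,t}$ for every $n\geq2t+2$. It also holds for all of Chv\'atal's graphs $W_{2t+2,2t+2,s}$ with $2\leq s\leq t$.

\begin{thm}\label{Main2}
Let $t\geq100$ and let $G$ be a $P_{2t+1}$-free graph. Then
\[
\sum_{v:\,d(v)\geq2t}(d(v)-t)\leq (t-1)\,|\{v:d(v)<t\}|.
\]
\end{thm}

Here equality holds for $K_{2t}$ and for $S^+_{n,t-1}$ with $n\geq 2t+1$. At the cost of an error that is bounded per vertex, we can either drop the connectivity assumption of Theorem \ref{Main1} or double the circumference.

\begin{thm}\label{Main3}
Let $t\geq100$ and let $G$ be a graph on $n$ vertices.\\
(i) If $G$ has no cycle of length greater than $2t+1$, then $\Psi(G)\leq3n$.\\
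(ii) If $G$ is $2$-connected, $c(G)\leq4t-1$, and $C$ is a longest cycle, then $\sum_{v\notin C}\psi(d(v)-1)\leq60n$.
\end{thm}

These inequalities are essentially the only obstructions to large degrees. To say so precisely, we need one more definition.

\begin{definition}
A graph is \emph{$t$-split} if each of its components is $K_{2t+1}$ or $S_{m,t}$ for some $m>2t+1$. Such a graph is $P_{2t+2}$-free.
\end{definition}

\begin{thm}\label{Major}
Let $t\geq100$ and let $G$ be an $n$-vertex graph with degree sequence $\pi$.\\
(i) If $G$ is $P_{2t+1}$-free, then some $t$-split graph of order at most $n+2t$ majorizes all but at most $t$ terms of $\pi$.\\
(ii) If $G$ has no cycle of length greater than $2t+1$, then some $(t+1)$-split graph of order at most $(1+3/t)n+2t+2$ majorizes all but at most $t+1$ terms of $\pi$.\\
(iii) If $G$ is $2$-connected and $c(G)\leq4t-1$, then there is a $(t+1)$-split graph $F$ of order at most $(1+60/t)n+2t+2$ such that $K_2\vee F$ majorizes all but at most $5t$ terms of $\pi$.
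\end{thm}

In each case the majorizing graph nearly satisfies the hypothesis on $G$. In (i) it is $P_{2t+2}$-free, in (ii) its circumference is at most $2t+3$, and in (iii) it is $2$-connected with circumference at most $4t+8$.

\section{On sequences majorized by split graphs}\label{S3}

\begin{lem}\label{split}
Let $s\geq1$ be an integer, let $q\geq0$, and let $\pi=(d_1,\dots,d_n)$ be a nonempty sequence of nonnegative integers with
\begin{equation}\label{hall}
\sum_{i:\,d_i>2s}(d_i+1-s)\leq s\big(|\{i:d_i\leq s\}|+q\big).
\end{equation}
(i) Some $s$-split graph of order at most $n+q+2s$ majorizes all but at most $s$ terms of $\pi$.\\
(ii) If $q=0$, then the $s(2s+1)$-fold repetition of $\pi$ is majorized by a graph of order exactly $s(2s+1)n$ whose components are copies of $K_{2s+1}$ and of the graphs $S_{d_i+1,s}$ with $d_i>2s$.
\end{lem}

\begin{proof}
The graph $S_{d+1,s}$ has $s$ vertices of degree $d$ and $d+1-s$ vertices of degree $s$.

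(i) We may assume $n>s$. List the terms greater than $2s$ in decreasing order and cut the list into groups of $s$, the last group possibly smaller. Discard the $s$ largest terms of $\pi$; these include the first group. For each later group, with largest term $d$, take a copy of $S_{d+1,s}$ and assign the group to its vertices of degree $d$.

The number $s(d+1-s)$ is at most the contribution of the preceding group to the left side of (\ref{hall}). So these copies have at most $|\{i:d_i\leq s\}|+q$ vertices of degree $s$ in total. Assign terms that are at most $s$ to as many of these vertices as possible, and put all remaining terms in copies of $K_{2s+1}$. We have placed $n-s$ terms, and at most $(s-1)+q+2s$ vertices are unused.

(ii) In the $s$-fold repetition, give the $s$ copies of each $d_i>2s$ their own $S_{d_i+1,s}$. By (\ref{hall}), there are enough terms of size at most $s$ to fill all vertices of degree $s$. Now repeat everything $2s+1$ times. The remaining terms are at most $2s$, and their number is divisible by $2s+1$.
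\end{proof}

\begin{lem}\label{convert}
If $\sum_i\psi(d_i)\leq tq$, then (\ref{hall}) holds with $s=t+1$.
\end{lem}

\begin{proof}
For $d>2t$ we have $d-t\leq\frac{t+1}{t}(d-t-1)$. Sum this over the terms greater than $2t$.
\end{proof}

\section{Implications}\label{S4}
In this section $t\geq100$, and we assume Theorems \ref{Main1}--\ref{Main3}.

\subsection{Degree majorization and a Chv\'atal-type condition}
For $d\geq2t$ we have $d+1-t\leq\frac{t}{t-1}(d-t)$. Hence, by Theorem \ref{Main2}, the degree sequence of a $P_{2t+1}$-free graph satisfies
\begin{equation}\label{cond}
\sum_{i:\,d_i>2t}(d_i+1-t)\leq t\,|\{i:d_i\leq t\}|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{Major}]
Part (i) follows from (\ref{cond}) and Lemma \ref{split}(i). Part (ii) follows from Theorem \ref{Main3}(i) and Lemmas \ref{convert} and \ref{split}(i). For (iii) we may assume $n>5t$. Let $C$ be a longest cycle. By Theorem \ref{Main3}(ii), the same two lemmas apply to the sequence $(d(v)-1)_{v\notin C}$ with $q=60n/t$. If $F$ is the resulting graph, then $K_2\vee F$ majorizes all but at most $|C|+t+1\leq5t$ terms of $\pi$.
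\end{proof}

If only the proportions of the degrees are prescribed, no terms need to be discarded.

\begin{thm}\label{best}
Let $\pi=(d_1,\dots,d_n)$ be a sequence of nonnegative integers.\\
(i) If $\pi$ violates (\ref{cond}), then every $n$-vertex graph that majorizes $\pi$ contains $P_{2t+1}$.\\
(ii) If $\pi$ satisfies (\ref{cond}) and $j=t(2t+1)$, then some $P_{2t+2}$-free graph of order $jn$ majorizes the $j$-fold repetition of $\pi$.
\end{thm}

\begin{proof}
A sequence that violates (\ref{cond}) still does so when its terms are increased. This gives (i), and (ii) is Lemma \ref{split}(ii).
\end{proof}

Condition (\ref{cond}) is unchanged when $\pi$ is repeated. Suppose that $\pi$ satisfies it for $t$ but not for $t-1\geq100$. Then the order of the longest path forced by the distribution of $\pi$ is $2t-1$, $2t$ or $2t+1$.

\subsection{Monotone functions of the degrees}

\begin{thm}\label{phi}
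Let $\varphi$ be any nondecreasing function, let $\Delta>2t$, and put
\[
M=\max\left\{\varphi(2t),\ \max_{2t<d\leq\Delta}\frac{t\varphi(d)+(d+1-t)\varphi(t)}{d+1}\right\}.
\]
Every $P_{2t+1}$-free graph $G$ of maximum degree at most $\Delta$ satisfies $\sum_v\varphi(d(v))\leq M|G|$. The value $M|G|$ is attained by a $P_{2t+2}$-free graph $G$ of maximum degree at most $\Delta$.
\end{thm}

\begin{proof}
The number $M$ is the largest mean value of $\varphi(d(v))$ on one of the graphs $K_{2t+1}$ and $S_{d+1,t}$ with $2t<d\leq\Delta$. Apply (\ref{cond}) and Lemma \ref{split}(ii).
\end{proof}

\subsection{Vertices of large and small degree}
The next result compares the numbers of vertices of large and of small degree, as Dirac and Erd\H{o}s \cite{DE} did for disjoint cycles. Write $n_{\geq d}$ and $n_{\leq d}$ for the numbers of vertices of degree at least $d$ and at most $d$.

\begin{thm}
Let $G$ be a graph on $n$ vertices.\\
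(i) If $n_{\geq2t}\geq\max\{1,n_{\leq t-1}\}$, then $G$ has a path of length $2t$.\\
(ii) If $G$ is $2$-connected and $n_{\geq2t+1}>n_{\leq t}$, then $c(G)\geq2t+2$.\\
(iii) If $G$ is $2$-connected and $n_{\geq2t+2}\geq n_{\leq t+1}+60n/t+4t$, then $c(G)\geq4t$.
\end{thm}

\begin{proof}
Use Theorems \ref{Main2}, \ref{Main1} and \ref{Main3}(ii), respectively. In each sum a vertex of large degree contributes at least $t$.
\end{proof}

Part (i) strengthens the theorem of Bazgan, Li and Wo\'zniak for even lengths at least $200$, since their hypothesis is $n_{\geq2t}\geq n_{\leq2t-1}$.

\section{Proofs of main theorems}\label{S5}
We use three known results.

\begin{lem}[Bondy and Chv\'atal \cite{BC}]\label{closure}
If $u,v$ are nonadjacent vertices of $G$ with $d(u)+d(v)\geq|G|$ and $G+uv$ is Hamiltonian, then $G$ is Hamiltonian.
\end{lem}

\begin{lem}[Fan \cite{F}]\label{fan}
Any two vertices $x,y$ of a $2$-connected graph are joined by a path whose length is at least the average degree of the vertices other than $x$ and $y$.
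\end{lem}

\begin{lem}[Li and Ning {\cite[Theorem 2.1 and Lemma 2.1]{LN}}]\label{lining}
Let $C$ be a longest cycle of a $2$-connected graph $G$, and let $H$ be a component of $G-C$. If more than half of the vertices of $H$ have degree at least $k$ in $G$, then $|C|\geq2k$.
\end{lem}

\subsection{The vertices on a cycle}
For a cycle $C$ of $G$ and a component $H$ of $G-C$, put
\[
\sigma(H)=\sum_{v\in H}\psi(d_G(v))+e(H,C)+t-|N(H)|.
\]
Our key lemma charges the whole contribution of $C$ to these components. It holds for every $t\geq1$.

\begin{lem}\label{key}
Let $C$ be a cycle of $G$ with $|C|\leq2t+1$, and suppose that $V(C)$ is not properly contained in the vertex set of a cycle. Then $\Psi(G)\leq\sum_H\sigma(H)$, where $H$ runs over the components of $G-C$.
\end{lem}

\begin{proof}
Orient $C$, and write $v^+$ and $v^-$ for the successor and predecessor of $v$. No set $N(H)$ contains two consecutive vertices of $C$, so $|N(H)|\leq t$.

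Call $v\in C$ \emph{heavy} if $d_C(v)\geq t+1$. Put $\nu(v)=2t-d_C(v)$; this is at least the number of non-neighbors of $v$ in $C-v$. Let $U$ be the set of vertices of $C$ with a neighbor outside $C$, and let $R$ be the set of heavy vertices in $U$. Let $L$ be the set of vertices of $C-U$ that are not heavy. Thus every vertex of $C-(U\cup L)$ is heavy.

By (\ref{psi}), each $v\in U$ satisfies $\psi(d(v))-d_{G-C}(v)\leq d_C(v)-t-1$. The right side equals $t-\nu(v)-1$ on $R$, and is at most $-1$ on $U\setminus R$. Also $\psi(d(v))=-t$ on $L$ and $\psi(d(v))=0$ on $C-(U\cup L)$. So it suffices to prove
\begin{equation}\label{goal}
\sum_{y\in R}(t-\nu(y))\leq t|L|+|U|+\sum_H(t-|N(H)|).
\end{equation}

For $y\in R$, let $p(y)$ be the first vertex of $U\cup L$ in the sequence $y^-,y^{--},\dots$. The map $p$ is injective, and $p(y)^+$ is heavy. Let $Y=\{y\in R:p(y)\in U\}$. The vertices of $R\setminus Y$ contribute at most $t|L|$ to the left side of (\ref{goal}). For $y\in Y$, choose a component $H_y$ with $p(y)\in N(H_y)$, and let $Z_y=N(H_y)\setminus\{p(y)\}$. Put $Y_0=\{y\in Y:p(y)=y^-\}$ and $Y_1=Y\setminus Y_0$.

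\begin{claim}\label{c1}
Let $y\in Y$ and $z\in Z_y$. Then $z^+$ is not heavy, is not adjacent to $p(y)^+$, and has at most one neighbor in $Y_1$.
\end{claim}

\noindent\emph{Proof.}
Write $p=p(y)$. Add to $G[V(C)]$ a new vertex $w$ with neighborhood $N(H_y)$. By the hypothesis on $C$, this graph is not Hamiltonian. It has at most $2t+2$ vertices, so by Lemma \ref{closure} it stays non-Hamiltonian when we join all pairs of heavy vertices. Call the result $\Gamma$.

Let $Q$ be the path that starts at $z^+$, follows $C$ forward to $p$, passes through $w$ to $z$, and follows $C$ backward to $p^+$. It is a Hamilton path of $\Gamma$, so its ends are nonadjacent in $\Gamma$. Since $p^+$ is heavy, the first two assertions follow.

Suppose that $z^+$ is adjacent to distinct $y_1,y_2\in Y_1$, with $y_1$ before $y_2$ on $Q$. The vertices $y_i^-$ are heavy and lie outside $U$. Hence $y_1^-y_1$ and $y_2^-y_2$ are disjoint edges different from $pp^+$ and $zz^+$, and so both lie on $Q$. If $Q$ visits $y_i^-$ before $y_i$ for some $i$, then
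\[
z^+Qy_i^-\;p^+Qy_i\;z^+
\]
is a Hamilton cycle of $\Gamma$. Otherwise
\[
z^+Qy_1\;y_2^-Qp^+\;y_1^-Qy_2\;z^+
\]
is one. Both cases are impossible. \hfill$\square$

\medskip
By Claim \ref{c1}, $p(y)$ is the only vertex of $N(H_y)$ with a heavy successor. Therefore the components $H_y$ are distinct, and each $Z_y$ is contained in $U\setminus p(Y)$.

For $y\in Y_0$, the claim gives $|Z_y|\leq\nu(y)$. Let $Z=\bigcup_{y\in Y_1}Z_y$. Counting the non-edges between $Y_1$ and $\{z^+:z\in Z\}$, we obtain
\[
\sum_{y\in Y_1}\nu(y)\geq(|Y_1|-1)|Z|\geq\sum_{y\in Y_1}|Z_y|-|Z|.
\]
Since $|Z|+|Y|\leq|U|$, it follows that $\sum_{y\in Y}|N(H_y)|\leq|U|+\sum_{y\in Y}\nu(y)$. Hence
\[
\sum_{y\in Y}(t-\nu(y))\leq|U|+\sum_{y\in Y}(t-|N(H_y)|),
\]
and (\ref{goal}) follows.
\end{proof}

\subsection{The components outside a cycle and related lemmas}
In this subsection $t\geq100$, the graph $G$ is $2$-connected, $C$ is a cycle, and $H$ is a component of $G-C$. For $v\in H$ write $\eta(v)=d_C(v)$. We treat three situations together, each with its own constants $r$ and $\beta$.
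\begin{itemize}
\item[(A)] $C$ is a longest cycle and $|C|\leq2t+1$. Here $(r,\beta)=(2,2)$.
\item[(B)] $C$ is a longest cycle through a given vertex $o$ of degree $2$, and $|C|\leq2t+1$. Here $(r,\beta)=(3,2)$.
\item[(C)] $C$ is a longest cycle and $|C|\leq4t-1$. Here $(r,\beta)=(4,1)$.
\end{itemize}
In each situation no two vertices of $N(H)$ are consecutive on $C$. Thus $\beta\eta(v)\leq\beta|N(H)|\leq2t$. The first lemma is a weighted form of the standard count of the segments of a longest cycle.

\begin{lem}\label{arcs}
(i) Let $v_1,\dots,v_r$ be distinct vertices of $H$ with $\eta(v_i)\geq r$. If any two of them are joined in $H$ by a path of length at least $\lambda\geq2$, then
\[
\lambda+\frac{\beta}{r}\sum_{i=1}^r\eta(v_i)\leq t+4.
\]
(ii) If $u,v\in H$ are distinct and $\eta(v)\geq2$, then $2\eta(v)+\eta(u)\leq|C|+1$. If also $\eta(u)\geq1$ and (A) holds, then $\eta(v)\leq t-1$.
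\end{lem}

\begin{proof}
(i) The neighbors of $v_1,\dots,v_r$ cut $C$ into arcs, each of length at least $2$. Call an arc \emph{mixed} if one end is adjacent to some $v_i$ and the other to some $v_j\neq v_i$. Choose distinct neighbors $z_i\in C$ of the vertices $v_i$. There is a mixed arc between any two consecutive $z_i$, so at least $r$ arcs are mixed. By the choice of $C$, a mixed arc has length at least $\lambda+2$. The only possible exception is the arc containing $o$ in (B), which falls short by at most $\lambda$.

Let $m(z)$ be the number of $v_i$ adjacent to $z$. For an arc with ends $z,z'$, the number $\frac2r(m(z)+m(z'))$ is at most $4$, and it is at most $2$ if the arc is not mixed. Summing over the arcs gives
\[
\frac4r\sum_i\eta(v_i)+r(\lambda-2)\leq\begin{cases}|C|&\text{in (A) and (C)},\\ |C|+\lambda&\text{in (B)}.\end{cases}
\]
In each situation this implies (i).

(ii) Cut $C$ at the neighbors of $u$ and $v$. Now a mixed arc has length at least $3$, except that the arc containing $o$ in (B) may have length $2$. Give a vertex of $C$ weight $1$ for an edge to $v$ and weight $1/2$ for an edge to $u$. The ends of an arc have total weight at most $3$, and at most $2$ if the arc is not mixed. Summing gives the first assertion. Under the further assumptions there are at least $\eta(v)$ arcs and at least two are mixed, so $2\eta(v)+2\leq2t+1$.
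\end{proof}

For a block $D$ of $H$, let $\lambda(D)$ be the largest integer such that any two vertices of $D$ are joined in $D$ by a path of length at least $\lambda(D)$. Fix a root vertex of $H$. The \emph{top} of a block is its vertex nearest to the root. Every vertex $v$ other than the root lies in exactly one block $D(v)$ of which it is not the top. Put
\[
\lambda(v)=\min\{\lambda(D(v)),t\},
\]
and put $\lambda(v)=0$ for the root.

\begin{lem}\label{blocks}
(i) For every block $D$ and every $S\subseteq V(H)$,
\[
2e(S\cap D)\leq(\lambda(D)+2)\,|\{v\in S:D(v)=D\}|.
\]
(ii) Any two vertices $u,v$ of $H$ are joined in $H$ by a path of length at least $\min\{\lambda(u),\lambda(v)\}$.
\end{lem}

\begin{proof}
(i) It is enough to show that $2e(D')\leq(\lambda(D)+2)(|D'|-1)$ for every block $D'$ of $H[S\cap D]$. This is clear if $D'$ is an edge. Otherwise choose $a,b\in D$ that are joined in $D$ by no path longer than $\lambda(D)$. Take two disjoint paths in $D$ from $\{a,b\}$ to $D'$, ending at $a'$ and $b'$. Then no $a'$--$b'$ path in $D'$ is longer than $\lambda(D)$. By Lemma \ref{fan},
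$2e(D')\leq\lambda(D)(|D'|-2)+2(|D'|-1)$.

(ii) We may assume that neither vertex is the root. Consider a $u$--$v$ path. If its first edge is not in $D(u)$, then the path moves away from the root through the blocks, and its last edge is in $D(v)$. So it meets $D(u)$ or $D(v)$ in a subpath with distinct ends. Replace this subpath by a longest one with the same ends in that block.
\end{proof}

\begin{lem}\label{excess}
For every $S\subseteq V(H)$,
\[
\sum_{v\in S}\big(\lambda(v)+\beta\eta(v)\big)\leq(t+4)|S|+4(r-1)t.
\]
\end{lem}

\begin{proof}
We may assume that every summand exceeds $t+4$. Then $\beta\eta(v)\geq5$, and so $\eta(v)\geq r$, for all $v\in S$.

Let $S_0=\{v\in S:\lambda(v)\leq1\}$, so that $\beta\eta(v)\geq t+4$ on $S_0$. The bridges of $H$ form a forest. Thus if $|S_0|\geq2r-1$, then $S_0$ contains $r$ vertices no two of which are the ends of a bridge. Any two of these are joined by a path of length at least $2$, contrary to Lemma \ref{arcs}(i). Hence $|S_0|\leq2(r-1)$, and the sum over $S_0$ is at most $(2t+1)|S_0|\leq(t+4)|S_0|+2(r-1)t$.

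List $S\setminus S_0$ as $v_1,\dots,v_m$ with $\lambda(v_1)\leq\dots\leq\lambda(v_m)$. For $i\leq m-r+1$, Lemmas \ref{blocks}(ii) and \ref{arcs}(i) give
\[
\lambda(v_i)+\frac\beta r\big(\eta(v_i)+\dots+\eta(v_{i+r-1})\big)\leq t+4.
\]
For the remaining $i$ we have $\lambda(v_i)\leq t+4$. Adding all these inequalities yields $\sum_i(\lambda(v_i)+c_i\beta\eta(v_i))\leq(t+4)m$, where $0\leq c_i\leq1$ and $\sum_i(1-c_i)\leq r-1$. As $\beta\eta(v_i)\leq2t$, the sum over $S\setminus S_0$ is at most $(t+4)m+2(r-1)t$.
\end{proof}

Small components can be handled directly.

\begin{lem}\label{small}
Suppose $|H|\leq t/4$. Then $\sigma(H)\leq0$ in (A), $\sigma(H)\leq2$ in (B), and $\sum_{v\in H}\psi(d(v)-1)\leq|H|$ in (C).
\end{lem}

\begin{proof}
Let $m=|H|$, and consider (A) and (B) first. If every vertex of $H$ has degree at most $t$, then $\sigma(H)\leq(m-1)(|N(H)|-t)\leq0$.

Suppose that $d(v)>t$ for some $v\in H$. Then $t+2-m\leq\eta(v)\leq t$, so $m\geq2$ and $d(v)\leq2t$. By Lemma \ref{arcs}(ii), every other vertex $u$ has $\eta(u)\leq2m-2$ and hence $d(u)\leq t$. Since $\eta(v)\leq|N(H)|$,
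\[
\sigma(H)\leq t+(m-1)(2m-2-t).
\]
This is at most $0$ if $m\geq3$, and equals $2$ if $m=2$. If $m=2$, then $\eta(v)=t$ and the other vertex of $H$ has a neighbor on $C$. Lemma \ref{arcs}(ii) excludes this in (A).

In (C) we may assume that some $v\in H$ has $d(v)\geq2t+2$. Then $2t+3-m\leq\eta(v)\leq2t$, so $m\geq3$. By Lemma \ref{arcs}(ii), every other vertex has degree at most $3m\leq t$ and contributes $-t$. The vertex $v$ contributes at most $t+m$.
\end{proof}

In (B) and (C), large components require an induction. Call a graph $J$ a \emph{gadget} if it is $2$-connected, has at least $t$ vertices, and has a vertex $o$ of degree $2$ that lies on no cycle of length greater than $2t+1$. We shall show that every gadget satisfies
\begin{equation}\label{gad}
\Psi(J)\leq60|J|-30t.
\end{equation}
For $v\in H$, put $\omega(v)=\psi(d(v))+\eta(v)$ in (B) and $\omega(v)=\psi(d(v)-1)$ in (C). In both cases (\ref{psi}) gives
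\begin{equation}\label{omega}
\omega(v)\leq d_H(v)+\beta\eta(v)-t.
\end{equation}

\begin{lem}\label{large}
Assume (B) or (C), and let $|H|>t/4$. If (\ref{gad}) holds for all gadgets of order at most $|H|+3$, then $\sum_{v\in H}\omega(v)\leq60|H|-t$.
\end{lem}

\begin{proof}
\setcounter{claim}{0}
Let $X=\{v\in H:\eta(v)\geq r\}$. For a block $D$ of $H$ and $u\in D$, the \emph{branch of $D$ at $u$} is the component of $H-E(D)$ containing $u$. The branches of $D$ partition $V(H)$. Call $u$ a \emph{port} of $D$ if its branch meets $X$.

Call $D$ \emph{dense} if $\lambda(D)>t$. A dense block has at most $r-1\leq3$ ports. Otherwise $r$ vertices of $X$ would be pairwise joined by paths of length at least $t+1$, and Lemma \ref{arcs}(i) would give $t+1+\beta r\leq t+4$.

For a dense block $D$, let $A(D)$ be the union of $D$ and its branches at non-ports. The maximal graphs $A(D)$ are called \emph{pieces}. The ports of such a piece are the ports of $D$, and its other vertices are \emph{inner}. All edges of $H$ at an inner vertex belong to its piece.

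\begin{claim}\label{d1}
Two distinct pieces share at most one vertex, and such a vertex is a port of both.
\end{claim}

\noindent\emph{Proof.}
If $X=\emptyset$, then $A(D)=H$ for every dense $D$. So let $X\neq\emptyset$, and let $A(D)$ and $A(D')$ be distinct pieces. Say $D'$ lies in the branch $T$ of $D$ at $u$, and $D$ lies in the branch $T'$ of $D'$ at $u'$. Since $T\cup T'=H$, we may assume that $u'$ is a port of $D'$. Then $A(D')\subseteq T$. By the maximality of $A(D')$, the vertex $u$ is a port of $D$. Hence $A(D)\cap A(D')\subseteq\{u\}$, and by symmetry $A(D)\cap A(D')\subseteq\{u'\}$. \hfill$\square$

\begin{claim}\label{d2}
If $A$ is a piece with set of inner vertices $I$ and set of ports $\Pi$, then
\[
\sum_{v\in I}\omega(v)+\sum_{u\in\Pi}d_A(u)\leq60|I|-14t.
\]
\end{claim}

\noindent\emph{Proof.}
We adapt a construction from the proof of \cite[Theorem 2.1]{LN}. Form a graph $J$ from $A$ and a new path $xo'y$ as follows. Suppose first that $A$ has a port or a vertex with $\eta\geq2$. Join $x$ to all ports and all vertices with $\eta\geq2$, and join $y$ to all ports and all vertices with $\eta\geq1$. In the remaining case $A=H$ and $\eta\leq1$. Then fix $z\in N(H)$, join $x$ to the neighbors of $z$ in $H$, and join $y$ to the other vertices with $\eta=1$.

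Both $x$ and $y$ have neighbors in the connected graph $A$. For each $u\in A$, the graph $G-u$ is connected, so every component of $A-u$ contains a port or a vertex with $\eta\geq1$. It follows that $J$ is $2$-connected. Also $|J|>t$, since $A$ contains a dense block.

Consider a path $xu\cdots u'y$ through $A$ with $u\neq u'$. Its part from $u$ to $u'$ extends at both ends to a path of $G$ that runs through $H$ and joins two distinct vertices of $C$. Indeed, from a non-port we use an edge to $C$, and from a port we first follow its branch to a vertex of $X$. The definition of $J$ lets us choose distinct ends on $C$.

By the choice of $C$, the extended path has length at most $|C|-2$ in (B) and at most $\lfloor|C|/2\rfloor$ in (C). Both numbers are at most $2t-1$. Thus every cycle of $J$ through $o'$ has length at most $2t+1$, and $J$ is a gadget.

Each $v\in I$ has $\eta(v)\leq r-1$ and $d_J(v)=d_H(v)+\min\{\eta(v),2\}$. In (B) this gives $d_J(v)=d_G(v)$ and $\sum_{v\in I}\eta(v)\leq d_J(x)+d_J(y)$. In (C) it gives $d_J(v)\geq d_G(v)-1$. The graph $J$ has at most six vertices outside $I$. By (\ref{psi}) and (\ref{gad}), the left side in the claim is therefore at most
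\begin{align*}
\sum_{v\in I}\psi(d_J(v))+\sum_{u\in J-I}d_J(u)&\leq\Psi(J)+12t\\
&\leq60(|I|+6)-18t\leq60|I|-14t.
\end{align*}
This proves the claim. \hfill$\square$

\medskip
Let $S$ be the set of vertices of $H$ that are inner in no piece. An edge of $H$ that lies in no piece has both ends in $S$ and belongs to a block that is not dense. By Lemma \ref{blocks}(i), twice the number of these edges is at most $\sum_{v\in S}(\lambda(v)+2)$. So (\ref{omega}) and Lemma \ref{excess} give
\[
\sum_{v\in S}\omega(v)\leq\sum_{A}\ \sum_{u\text{ a port of }A}d_A(u)+6|S|+12t.
\]
If there are $j$ pieces, Claims \ref{d1} and \ref{d2} now yield
\[
\sum_{v\in H}\omega(v)\leq60(|H|-|S|)+6|S|+12t-14tj.
\]
This is at most $60|H|-t$ when $j\geq1$. When $j=0$ we have $|S|=|H|>t/4$, and the same bound follows.
\end{proof}

\begin{lem}\label{gadget}
Every gadget $J$ satisfies (\ref{gad}).
\end{lem}

\begin{proof}
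We use induction on $|J|$. Let $C$ be a longest cycle through $o$, and let $x,y$ be the neighbors of $o$. If $|C|\leq t+2$, then every $x$--$y$ path has length at most $t$. Lemma \ref{fan} and (\ref{psi}) then give $\Psi(J)\leq d(x)+d(y)\leq2|J|\leq60|J|-30t$.

Otherwise we are in situation (B), and $|H|+3<|J|$ for every component $H$ of $J-C$. By Lemmas \ref{small} and \ref{large} and the induction hypothesis, $\sigma(H)\leq60|H|$. Lemma \ref{key} gives $\Psi(J)\leq60(|J|-|C|)\leq60|J|-30t$.
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{Main1}]
Let $C$ be a longest cycle, so that (A) holds. By Lemmas \ref{key} and \ref{small}, it suffices to show that $\sigma(H)\leq0$ for each component $H$ of $G-C$ with $|H|>t/4$.

Each block $D$ of $H$ is joined to $C$ by two disjoint paths. So some path through $H$ of length at least $\lambda(D)+2$ joins two vertices of $C$, and hence $\lambda(D)+2\leq t$. Lemmas \ref{blocks}(i) and \ref{excess} therefore give
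\begin{equation}\label{sparse}
e(S)+e(S,C)\leq\frac{t+6}{2}|S|+2t\qquad\text{for all }S\subseteq V(H).
\end{equation}
Now let $S=\{v\in H:d(v)>t\}$ and $\ell=|H|-|S|$. By Lemma \ref{lining} we have $|S|\leq\ell$, and so $\ell>t/8$. Note that $\sum_{v\in S}d(v)\leq e(S)+e(H)+e(S,C)$. Applying (\ref{psi}), and then (\ref{sparse}) to both $S$ and $V(H)$, we get
\begin{align*}
\sigma(H)&\leq e(S)+e(S,C)+e(H)+e(H,C)-(t+1)|S|-t\ell+t\\
&\leq5|S|-\frac{t-6}{2}\,\ell+5t\ \leq\ 5t-\frac{t-16}{2}\,\ell\ \leq\ 0.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
Both sides are additive over components, so we may assume that $G$ is connected with $n\geq2t+1$ vertices. Let $\ell$ be the number of vertices of degree less than $t$. The graph $G\vee K_1$ is $2$-connected and has circumference at most $2t+1$. By Theorem \ref{Main1},
\[
\sum_{v:\,d(v)\geq2t}(d(v)-t)+(n-t-1)\leq t\ell.
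\]
If $n-\ell\geq t+1$, we are done. Otherwise at most $t$ vertices have degree at least $t$. Then each vertex $v$ in the sum has at least $d(v)-t$ neighbors of degree less than $t$, and these $\ell$ vertices are incident with at most $(t-1)\ell$ edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main3}]
(i) We may assume that $G$ is connected. Fix a root of $G$, and define tops of blocks and the blocks $D(v)$ as before. Let $d_0(v)$ be the degree of $v$ in $D(v)$, with $d_0=0$ at the root, and let $d_1(v)=d(v)-d_0(v)$. Then $\sum_vd_1(v)\leq\sum_D(|D|-1)<n$.

Call a block \emph{large} if it has at least $t+2$ vertices. The number $b$ of large blocks is at most $n/t$. Let $V_1$ be the set of vertices $v$ for which $D(v)$ is large. Theorem \ref{Main1} applies to each large block, and the top contributes at least $-t$. Hence $\sum_{v\in V_1}\psi(d_0(v))\leq tb$.

Put $X=\{v\in V_1:d_1(v)>0\}$ and $Y=\{v\notin V_1:d_1(v)=0\}$. By (\ref{psi}), we have $\psi(d(v))\leq\psi(d_0(v))+d_1(v)+t$ for $v\in X$. For $v\notin V_1$ we have $d_0(v)\leq t$. So $\psi(d(v))\leq d_1(v)$ for these vertices, and $\psi(d(v))=-t$ on $Y$. Thus
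\[
\Psi(G)\leq tb+n+t(|X|-|Y|).
\]
From each $v\in X$, move away from the root, one block at a time, until a large block or a vertex of $Y$ is reached. Distinct vertices of $X$ reach distinct objects, because $v$ is the first top in $V_1$ met on the way back. Hence $|X|\leq b+|Y|$, and $\Psi(G)\leq n+2tb\leq3n$.

(ii) Here (C) holds. By Lemmas \ref{small}, \ref{large} and \ref{gadget}, every component $H$ of $G-C$ satisfies $\sum_{v\in H}\psi(d(v)-1)\leq60|H|$. Sum over the components.
\end{proof}

\section{Concluding remarks}
\begin{enumerate}
\item The assumption $t\geq100$ is used only for the components outside the cycle; Lemma \ref{key} does not need it. We expect Theorems \ref{Main1} and \ref{Main2} to hold for all $t\geq2$, but have not proved this.

\item The term of order $n/t$ in Theorem \ref{Major}(ii) is necessary. A chain of copies of $K_{2t+1}$ glued at distinct cut-vertices has minimum degree $2t$ and about $n/(2t)$ vertices of degree $4t$. A $(t+1)$-split graph with that many vertices of degree at least $4t$ has $\Omega(n/t)$ vertices of degree $t+1$, and none of them can be used.

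\item Theorem \ref{phi} applies to every monotone function of the degrees, but it allows a slightly longer path. Theorem \ref{ALNS} has no such loss and also covers spectral parameters, so neither result contains the other. It would be interesting to remove the loss by admitting all of Kopylov's graphs.
\begin{prob}
Let $k\geq6$ and let $\varphi$ be nondecreasing. Is the mean of $\varphi(d(v))$ on a $P_k$-free graph always at most its mean on $K_{k-1}$ or on some $W_{m,k-1,s}$?
\end{prob}
\end{enumerate}

\end{document}
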